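\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Twist}{Twist}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Twisted algebras and equivalences of quantum projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a graded algebra does not change its noncommutative projective scheme. We prove the converse for all $4$-dimensional quantum polynomial algebras: every equivalence between quantum projective $3$-spaces is induced by an equivalence of graded module categories, so the two algebras are twists of each other. The main step is a Bogomolov inequality for rank one objects, valid on every quantum projective $3$-space. In higher dimension we prove the converse for a class of algebras which contains all flat deformations of skew polynomial algebras, and in particular the Sklyanin algebras.
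\end{abstract}
\maketitle

\section{Introduction}

Zhang \cite{Z} proved that two connected graded algebras $A$ and $B$, finitely generated in degree $1$, have equivalent categories of graded modules exactly when $B$ is a twisted algebra of $A$. Noncommutative projective geometry attaches to $A$ a coarser object, the category $\qgr A$ of Artin and Zhang \cite{AZ}. If $A$ is a quantum polynomial algebra, that is, an Auslander regular Cohen--Macaulay algebra with the Hilbert series of a polynomial ring, then $\qgr A$ is called a quantum projective space. A classification of twisted algebras is a classification of these spaces only if the following question has a positive answer:
\begin{center}
\emph{Does $\qgr A\cong\qgr B$ imply that $B$ is a twisted algebra of $A$?}
\end{center}

Mori \cite{Mo} showed that the point scheme is an invariant of a quantum projective space. For algebras of dimension $3$, Abdelgadir, Okawa and Ueda answered the question positively \cite[Appendix A]{AOU}, and Matsuno \cite{Ma} computed the twisted algebras of all the geometric ones. In higher dimension, the results known to us assume that the equivalence preserves the shifts $\cO(j)$ of the structure sheaf. This is the hypothesis in Vit\'oria's classification for skew polynomial algebras \cite[Theorem 2.5]{V}, and Cooney and Grabowski \cite{CG} make it part of their definition of an isomorphism.

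In this paper, we answer the question for \emph{every} quantum polynomial algebra $A$ of dimension $4$. We show that any equivalence $\qgr B\to\qgr A$ sends $\cO_B(j)$ to $\cO_A(j+e)$ for a fixed integer $e$, so that $B$ is a twisted algebra of $A$ (see Theorem \ref{thm.main}). These algebras have not been classified. Our proof uses no point scheme, no normal element and no genericity assumption.

The difficulty is to recognize the objects $\cO(j)$ inside $\qgr A$. A quantum projective space may carry many other reflexive objects of rank one. On a quantum plane they are controlled by the inequality $\chi(N,N)\le 1$ (see \cite{DV}, \cite{NS}), but one dimension higher this inequality fails. We prove that every torsion-free object of rank one on a quantum $\PP^3$ satisfies the analogue $c_1^2-2\ch_2\ge0$ of Bogomolov's inequality \cite{Bo}, and that the $\cO(j)$ are the only reflexive ones attaining equality (see Theorem \ref{thm.Bog}). The argument is modelled on two commutative ideas, the Grauert--M\"ulich theorem (see \cite[Chapter 3]{HL}) and the use of elementary modifications as in \cite{La}. Since there is no restriction functor to a general plane, we modify an object along many plane modules at once. As a by-product, every reflexive graded ideal of $A$ is generated by a normal element (see Corollary \ref{cor.UFD}).

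In dimension at least $5$, we answer the question for every algebra which lies in a flat family with an iterated normal or Ore extension of a $4$-dimensional one (see Theorem \ref{thm.higher} and Table 1). For an arbitrary quantum polynomial algebra of dimension at least $5$ the question remains open.

\section{Preliminary}

We work over an algebraically closed field $k$ of characteristic zero. Algebras are connected graded, functors are $k$-linear, and modules are graded right modules unless we say otherwise. The category of graded $A$-modules is $\GrMod A$, and $M(j)_i=M_{i+j}$. We write $\Ext^i_A$ for the graded Ext group, the sum over all degrees.

\subsection{Twisting systems and twisted algebras}

A \emph{twisting system} on $A$ is a sequence $\theta=\{\theta_i\}_{i\in\ZZ}$ of graded linear automorphisms such that $\theta_i(a\theta_m(b))=\theta_i(a)\theta_{i+m}(b)$ for $a\in A_m$ and $b\in A$. The \emph{twisted algebra} $A^\theta$ is the graded space $A$ with product $a*b=a\theta_m(b)$. Let $\Twist(A)$ be the set of isomorphism classes of the algebras $A^\theta$.

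\begin{thm}[{\cite[Theorem 3.5]{Z}}]\label{thm.Z}
For $A$ and $B$ finitely generated in degree $1$, we have $\GrMod A\cong\GrMod B$ if and only if $B\in\Twist(A)$.
\end{thm}

A geometric algebra $\mathcal A(E,\sigma)$ is a quadratic algebra whose relations determine, and are determined by, the graph of an automorphism $\sigma$ of a projective variety $E\subset\PP(A_1^*)$ (see \cite{Mo}, \cite{Ma}). Let $M(E,\sigma)$ be the set of automorphisms $\tau$ of $\PP(A_1^*)$ with $\tau(E)=E$ such that $(\tau|_E\sigma)^i\sigma^{-i}$ extends to $\PP(A_1^*)$ for all $i\in\ZZ$.

\begin{thm}[{\cite[Theorem 3.5]{Ma}}]\label{thm.Ma}
If $A=\mathcal A(E,\sigma)$ is geometric, then $\Twist(A)$ consists of the algebras $\mathcal A(E,\tau|_E\sigma)$ with $\tau\in M(E,\sigma)$.
\end{thm}

\subsection{Quantum projective spaces}

\begin{defin}
A noetherian algebra $A$ is a \emph{quantum polynomial algebra of dimension $n+1$} if
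\begin{enumerate}
\item its Hilbert series is $(1-t)^{-n-1}$,
\item it is Auslander regular of global dimension $n+1$, and
\item it is Cohen--Macaulay: $\min\{i\mid\Ext^i_A(M,A)\ne0\}=n+1-\GKdim M$ for every nonzero finitely generated graded left or right module $M$.
\end{enumerate}
\end{defin}

Such an algebra is an Artin--Schelter regular domain \cite[Theorems 4.8 and 6.3]{Le}, and it is Koszul \cite[Theorem 5.11]{Sm}. From now on $A$ is a quantum polynomial algebra of dimension $n+1$, and $n\ge3$.

The category $\qgr A$ is the quotient of the category of finitely generated graded modules by the finite dimensional ones. Let $\pi$ be the quotient functor and $\cO=\pi A$. The symbols $\Hom$ and $\Ext^i$ without subscript refer to $\qgr A$, and $H^i(E)=\Ext^i(\cO,E)$. We use the following facts from \cite[Theorems 7.4 and 8.1]{AZ} and \cite[Theorem A.4]{DV}.
\begin{itemize}
\item All groups $\Ext^i(E,E')$ are finite dimensional. For $x\gg0$ we have $H^0(\pi M(x))=M_x$ and $H^i(\pi M(x))=0$ for $i>0$.
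\item For all $x$, we have $H^0(\cO(x))=A_x$ and $H^i(\cO(x))=0$ for $0<i<n$.
\item There are natural isomorphisms $\Ext^i(E,E')^*\cong\Ext^{n-i}(E',\omega E)$. The autoequivalence $\omega$ is the twist by a graded automorphism of $A$ followed by the shift $(-n-1)$.
\end{itemize}
Since $\Ext^i_A(k,A)=0$ for $i\le n$, we also have
\begin{equation}\label{eq.compare}
\Ext^i(\pi M,\cO(j))=\Ext^i_A(M,A)_j\qquad(i=0,1).
\end{equation}

\subsection{Chern characters}

Let $p(x)=\binom{x+n}{n}$ and $D=d/dx$. If $M$ has a finite free resolution with terms $\bigoplus_sA(a_{is})$, put
\[
\ch(M)=\sum_{i,s}(-1)^ie^{a_{is}h}=\rk(M)+c_1(M)h+\ch_2(M)h^2+\cdots\in\mathbb Q[h]/(h^{n+1}).
\]
The Hilbert polynomial of $M$ is $P_M=\ch(M)(D)\,p$, and it determines $\ch(M)$. Hence $\ch$ is an additive invariant of objects of $\qgr A$. The numbers $\rk$ and $c_1$ are integers, and the first nonzero coefficient of $\ch(E)$ is positive. Write $u^\vee(h)=u(-h)$. Then
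\begin{equation}\label{eq.RR}
\chi(E,E'):=\sum_i(-1)^i\dim\Ext^i(E,E')=\bigl((\ch(E)^\vee\ch(E'))(D)\,p\bigr)(0),
\end{equation}
because both sides are biadditive and they agree on the objects $\cO(j)$.

\begin{defin}
A finitely generated module, or an object of $\qgr A$, is \emph{torsion} if $\rk=0$, and \emph{small} if $\rk=c_1=0$. An object is \emph{torsion-free} if it has no nonzero torsion subobject. For $N$ of rank one, we set
\[
\Delta(N)=c_1(N)^2-2\ch_2(N).
\]
We call $N\in\qgr A$ \emph{closed} if it is torsion-free of rank one and $\Ext^1(T,N)=0$ for all small $T$.
\end{defin}

Both $\Delta$ and closedness are invariant under shifts. A module $T$ is small exactly when $\GKdim T\le n-1$. So the Cohen--Macaulay condition gives
\begin{equation}\label{eq.CM}
\Hom_A(T,A)=\Ext^1_A(T,A)=0\qquad\text{for $T$ small.}
\end{equation}
Since $A$ is a noetherian domain, every nonzero one-sided ideal has rank one, and a finite intersection of such ideals is nonzero. Thus any finite set of elements of a torsion module is killed by one nonzero homogeneous element of $A$.

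\begin{lem}\label{lem.hull}
\begin{enumerate}
\item The objects $\cO(j)$ are closed.
\item A torsion-free object $N$ of rank one embeds in $\cO(m)$ for all $m\gg0$. It is contained in a closed object $\widehat N$ with $\widehat N/N$ small, and $\Delta(N)\ge\Delta(\widehat N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{eq.compare} and \eqref{eq.CM}.

(2) Write $N=\pi M$, where $M$ has no nonzero finite dimensional submodule. Then $M$ embeds in a shift of the graded quotient ring of $A$. Clearing denominators on the left embeds it in $A(m)$ for all large $m$. Let $\widehat N/N$ be the largest small subobject of $\cO(m)/N$. If $T$ is small, then $\Hom(T,\cO(m)/\widehat N)=0=\Ext^1(T,\cO(m))$, so $\widehat N$ is closed. Finally, $\Delta(N)-\Delta(\widehat N)=2\ch_2(\widehat N/N)\ge0$.
\end{proof}

\section{Rank one objects on quantum projective spaces}

For $0\ne a\in A_1$, let $\Pi_a=\pi(A/aA)$. We think of $\Pi_a$ as a hyperplane. It has the resolution
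\begin{equation}\label{eq.plane}
0\to\cO(-1)\xrightarrow{\ a\ }\cO\to\Pi_a\to0,
\end{equation}
so $\ch(\Pi_a(j))=h+(j-\frac12)h^2+\cdots$. Moreover, $\omega\Pi_a\cong\Pi_{a'}(-n-1)$, where $a\mapsto a'$ is a linear automorphism of $A_1$.

\begin{lem}\label{lem.plane}
\begin{enumerate}
\item $H^0(\Pi_a(x))=(A/aA)_x$ and $H^1(\Pi_a(x))=0$ for all $x$.
\item For a nonzero homogeneous $g\in A$, the modules $A/gA$ and $A/Ag$ have no nonzero small submodule. Every proper quotient of $A/aA$, of $A/Aa$ or of $\Pi_a$ is small.
\item If $N$ is closed and $0\to N\to N'\to\Pi_a(j)\to0$ does not split, then $N'$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{eq.plane}, since $n\ge3$.

(2) The first statement follows from \eqref{eq.CM}. Hence a nonzero submodule of $A/aA$ or $A/Aa$ has $c_1\ge1$, and the corresponding quotient has $c_1=0$.

(3) Let $0\ne T\subset N'$ be torsion. Then $T\cap N=0$, so $T$ embeds in $\Pi_a(j)$ with small cokernel $Z$. The sequence $0\to N\to N'/T\to Z\to0$ splits because $N$ is closed. This gives a retraction $N'\to N$, a contradiction.
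\end{proof}

A \emph{pencil} is the set of $1$-dimensional subspaces $ka$ of a $2$-dimensional subspace of $A_1$. We write $a\in\ell$ for $ka\in\ell$. ``Almost all'' means all but finitely many.

\begin{lem}\label{lem.div}
Let $\ell$ be a pencil and $f\in A_d$ nonzero. For almost all $a\in\ell$, we have $f\notin aA$ and $f\notin Aa$.
\end{lem}

\begin{proof}
Let $a_0,a_1$ span $\ell$, and put $a(t)=a_0+ta_1$. Suppose that $f\in a(t)A$ for infinitely many $t\in k$. Left multiplication by $a(t)$ is an injective map $A_{d-1}\to A_d$ for \emph{every} $t\in k$. So the linear system $a(t)g=f$ has a solution $g(t)$ over $k(t)$, and $g(t)$ has no pole in $k$. Write $g(t)=g_0+\dots+g_st^s$ with $g_s\ne0$. The coefficient of $t^{s+1}$ gives $a_1g_s=0$, which is impossible in a domain. The other side is symmetric.
\end{proof}

\begin{lem}\label{lem.tors}
If $T\in\qgr A$ is torsion and $\ell$ is a pencil, then $\Hom(T,\Pi_b)=0$ for almost all $b\in\ell$.
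\end{lem}

\begin{proof}
The object $T$ is a quotient of a finite direct sum of objects $\pi(A/gA)(-d)$ with $g\ne0$ homogeneous. We may therefore assume that $T$ is one of these. Let $m=\deg g$, and choose a nonzero homogeneous $f$ which kills the finite dimensional subspace $(A/Ag)_{d+m-1}$ of the left module $A/Ag$.

By Lemma \ref{lem.plane} (1), a nonzero map $T\to\Pi_b$ gives $u\in A_d\setminus bA$ and $v\in A_{d+m-1}$ with $ug=bv$. Here $v\notin Ag$, since otherwise we could cancel $g$ and obtain $u\in bA$. So the class of $v$ defines a nonzero homomorphism from a shift of $A/Ab$ to $A/Ag$. It is injective by Lemma \ref{lem.plane} (2). Since $f$ kills the class of $v$, we get $f\in Ab$. By Lemma \ref{lem.div}, this holds for only finitely many $b\in\ell$.
\end{proof}

The next lemma replaces the Grauert--M\"ulich theorem. It is sharp: for $N=\cO$, both $\Ext^1(\Pi_a(1),N)$ and $\Hom(N,\Pi_b)$ are always nonzero.

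\begin{lem}\label{lem.key}
Let $N$ be closed, let $\ell,\ell'$ be pencils, and let $i\le j-2$. If $\Ext^1(\Pi_a(j),N)\ne0$ for infinitely many $a\in\ell$, then $\Hom(N,\Pi_b(i))=0$ for almost all $b\in\ell'$.
\end{lem}

\begin{proof}
After a shift, we may assume that $j=0$. Put $s=\dim H^1(N)+1$. Using Lemma \ref{lem.div}, choose nonzero homogeneous elements $f_r\in A$ and members $a_r\in\ell$, in the order $f_1,a_1,\dots,f_s,a_s$, such that
\[
f_r\in a_1A\cap\dots\cap a_{r-1}A,\qquad f_r\notin a_rA,\qquad\Ext^1(\Pi_{a_r},N)\ne0.
\]
For each $r$ choose a nonsplit extension $N_r$ of $\Pi_{a_r}$ by $N$. It is torsion-free by Lemma \ref{lem.plane} (3). Together these extensions define an exact sequence
\[
0\to N\to\widetilde N\to\bigoplus_{r=1}^s\Pi_{a_r}\to0,
\]
in which $N_r$ is the preimage of the $r$-th summand.

We first find a section of $\widetilde N$ with torsion cokernel. The connecting map $k^s=\bigoplus_rH^0(\Pi_{a_r})\to H^1(N)$ has a nonzero vector $(\lambda_1,\dots,\lambda_s)$ in its kernel. Lift it to $\xi:\cO\to\widetilde N$, and let $r$ be the largest index with $\lambda_r\ne0$. Consider the composite $\xi f_r:\cO(-\deg f_r)\to\widetilde N$. Its component in $\Pi_{a_q}$ is the class of $\lambda_qf_r$. This vanishes for $q<r$ by the choice of $f_r$, it vanishes for $q>r$ because $\lambda_q=0$, and it is nonzero for $q=r$. Hence $\xi f_r$ is a nonzero map to the torsion-free object $N_r$. So the image of $\xi$ has rank one, and $T=\operatorname{Coker}\xi$ is torsion.

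Now let $b\in\ell'$. Since $i\le-2$, Lemma \ref{lem.plane} (1) gives
\[
H^0(\Pi_b(i))=H^0(\Pi_b(i+1))=H^1(\Pi_b(i))=0.
\]
By \eqref{eq.plane}, the last two equalities imply $\Ext^1(\Pi_{a_q},\Pi_b(i))=0$ for all $q$. So every map $N\to\Pi_b(i)$ extends to $\widetilde N$. By the first equality, the extension kills $\xi$ and factors through $T$. The result follows from Lemma \ref{lem.tors} applied to $T(-i)$.
\end{proof}

\begin{thm}\label{thm.Bog}
Let $A$ be a quantum polynomial algebra of dimension $4$, and let $N\in\qgr A$ be torsion-free of rank one.
\begin{enumerate}
\item $\Delta(N)\ge0$.
\item If $N$ is closed and $\Delta(N)=0$, then $N\cong\cO(c_1(N))$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $e=c_1(N)$ and $\Delta=\Delta(N)$. Then $\ch(N)=e^{c_1(N)h}(1-\frac\Delta2h^2+\gamma h^3)$ for some $\gamma\in\mathbb Q$, so
\[
P_N(x)=p(x+e)-\tfrac\Delta2(x+e+2)+\gamma .
\]
Let $q(y)=p(y)-p(y-1)=(y+1)(y+2)/2$, and note that $q\ge0$ on $\ZZ$. By \eqref{eq.plane},
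\begin{equation}\label{eq.chi}
\chi(\Pi_a(j),N)=P_N(-j)-P_N(1-j)=\tfrac\Delta2-q(e+1-j).
\end{equation}
Torsion-freeness and Serre duality give
\begin{equation}\label{eq.ends}
\Hom(\Pi_a(j),N)=0,\qquad\Ext^3(\Pi_a(j),N)^*\cong\Hom(N,\Pi_{a'}(j-4)).
\end{equation}

(1) By Lemma \ref{lem.hull}, we may assume that $N$ is closed. Fix a pencil $\ell$, and let $\ell'$ be its image under $a\mapsto a'$. Consider the set $S$ of integers $i$ such that $\Hom(N,\Pi_b(i))\ne0$ for infinitely many $b\in\ell'$.

We claim that $S$ has a least element. Choose embeddings $\cO(m')\subset N\subset\cO(m)$. Their composite is multiplication by some $f\ne0$. The map $N\to\cO(m)\to\Pi_b(m)$ is nonzero whenever $f\notin bA$, so $m\in S$ by Lemma \ref{lem.div}. If $i<m'$, every map $N\to\Pi_b(i)$ factors through the torsion object $N/\cO(m')$, so $i\notin S$ by Lemma \ref{lem.tors}. This proves the claim.

Let $j=\min S+2$. Since $j-2\in S$, Lemma \ref{lem.key} shows that $\Ext^1(\Pi_a(j),N)=0$ for almost all $a\in\ell$. Since $j-4\notin S$, \eqref{eq.ends} shows that $\Ext^3(\Pi_a(j),N)=0$ for almost all $a\in\ell$. Choose $a$ with both properties. Then \eqref{eq.chi} becomes
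\[
\tfrac\Delta2=q(e+1-j)+\dim\Ext^2(\Pi_a(j),N)\ge0.
\]

(2) We may assume that $e=0$. We claim that for \emph{every} nonzero $a\in A_1$,
\begin{equation}\label{eq.van}
\Ext^1(\Pi_a(2),N)=0\qquad\text{and}\qquad\Hom(N,\Pi_a(i))=0\ \text{ for }i<0.
\end{equation}
A nonsplit extension of $\Pi_a(2)$ by $N$ would be torsion-free by Lemma \ref{lem.plane} (3). It would have $c_1=1$ and $\ch_2=\frac32$, so $\Delta=-2$, contrary to (1). A nonzero map $N\to\Pi_a(i)$ would have a small cokernel $Z$. Its kernel would have $c_1=-1$ and $\ch_2=\frac12-i+\ch_2(Z)$, so $\Delta=2i-2\ch_2(Z)<0$, again contrary to (1). This proves \eqref{eq.van}.

By \eqref{eq.ends} and \eqref{eq.van}, the group $\Ext^r(\Pi_a(2),N)$ vanishes for $r\ne2$. By \eqref{eq.chi} and $q(-1)=0$, it vanishes for $r=2$ as well. So every nonzero $a\in A_1$ induces an isomorphism
\[
H^r(N(-2))\to H^r(N(-1))\qquad\text{for all }r,
\]
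and this map depends linearly on $a$. If these spaces were nonzero, the determinant would vanish at some nonzero $a$, because $k$ is algebraically closed. Hence $H^r(N(-1))=0$ for all $r$.

In particular, $\gamma=P_N(-1)=0$, so $P_N=p$. Moreover, \eqref{eq.plane} now embeds $H^2(N)$ in $\Ext^3(\Pi_a(1),N)$, which is zero by \eqref{eq.ends} and \eqref{eq.van}. Therefore $\dim H^0(N)\ge P_N(0)=1$. A nonzero map $\cO\to N$ is injective, and it is surjective because the Hilbert polynomials agree.
\end{proof}

Theorem \ref{thm.Bog} yields the following form of unique factorization. It is not used later.

\begin{cor}\label{cor.UFD}
Let $A$ be a quantum polynomial algebra of dimension $4$. Every nonzero graded two-sided ideal $I$ which is reflexive as a right module is generated by a normal element.
\end{cor}

\begin{proof}
The module $I$ is the kernel of a map between finitely generated free modules. Hence $\pi I$ is closed, and $I=\bigoplus_xH^0(\pi I(x))$. Since $I$ is a second syzygy, the Auslander and Cohen--Macaulay conditions show that $\Ext^s_A(I,A)$ has a bounded Hilbert function for $s\ge1$. The spectral sequence $\Tor^A_r(I,\Ext^s_A(I,A))\Rightarrow\Ext_A^{s-r}(I,I)$ then shows the same for $\Ext^i_A(I,I)$ with $i\ge1$. As $\ch(I)^\vee\ch(I)=1-\Delta(I)h^2$, we obtain
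\[
\dim\Hom_A(I,I)_x=p(x)-\Delta(I)(x+2)+O(1)\qquad(x\to\infty).
\]
So the inclusion of left modules $A\subset\Hom_A(I,I)$ has a small cokernel, and it splits by \eqref{eq.CM}. The left module $\Hom_A(I,I)$ embeds in a free module, so the cokernel is zero. Thus $\Delta(I)=0$, and $I=fA$ for a homogeneous $f$ by Theorem \ref{thm.Bog}. Finally, $Af\subset fA$, and the two spaces have the same Hilbert series.
\end{proof}

\section{Equivalences of quantum projective $3$-spaces}

The first lemma holds in all dimensions.

\begin{lem}\label{lem.F}
Let $A,B$ be quantum polynomial algebras, let $F:\qgr B\to\qgr A$ be an equivalence, and put $L_j=F(\cO_B(j))$. Then $A$ and $B$ have the same dimension, and for every $j$:
\begin{enumerate}
\item $L_j$ is closed, $\Delta(L_j)=0$ and $c_1(L_j)=c_1(L_0)+j$;
\item $\Ext^2(L_j,L_j)=0$, and $\Ext^1(L_j,\cO(m))=0$ for arbitrarily large $m$.
\end{enumerate}
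\end{lem}

\begin{proof}
By Serre duality, $n$ is the global dimension of $\qgr A$, so the dimensions agree. The object $\omega E$ represents the functor $\Ext^n(E,-)^*$, so $F(\omega E)\cong\omega F(E)$. Thus
\[
\chi(\cO_B,\omega^{-m}E)=\chi(L_0,\omega^{-m}FE)\qquad(E\in\qgr B,\ m\in\ZZ).
\]
The functor $\omega^{-m}$ multiplies $\ch$ by $e^{(n+1)mh}$. By \eqref{eq.RR}, the polynomials $\ch(E)(D)\,p$ and $(\ch(L_0)^\vee\ch(FE))(D)\,p$ therefore agree on $(n+1)\ZZ$. It follows that $\ch(E)=\ch(L_0)^\vee\ch(FE)$.

Taking $E=\cO_B$ gives $\ch(L_0)^\vee\ch(L_0)=1$. So $\rk L_0=1$, $\Delta(L_0)=0$, and
\[
\ch(FE)=\ch(L_0)\ch(E)\qquad\text{for all }E.
\]
Hence $F$ and $F^{-1}$ preserve rank and smallness, and (1) follows from Lemma \ref{lem.hull} (1).

For (2), we have $\Ext^2(L_j,L_j)\cong H^2(\cO_B)=0$. Also,
\[
\Ext^1(L_j,\omega^{-r}\cO)\cong\Ext^1(\cO_B(j-(n+1)r),F^{-1}\cO),
\]
and this vanishes for $r\gg0$.
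\end{proof}

\begin{thm}\label{thm.main}
Let $A$ be a quantum polynomial algebra of dimension $4$, and let $B$ be any quantum polynomial algebra.
\begin{enumerate}
\item For every equivalence $F:\qgr B\to\qgr A$, there is an integer $e$ such that $F(\cO_B(j))\cong\cO_A(j+e)$ for all $j$. Moreover, $F$ is induced by an equivalence $\GrMod B\to\GrMod A$.
\item The following are equivalent:
\[
\text{\rm(a) }\qgr A\cong\qgr B,\qquad\text{\rm(b) }\GrMod A\cong\GrMod B,\qquad\text{\rm(c) }B\in\Twist(A).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first statement follows from Lemma \ref{lem.F} (1) and Theorem \ref{thm.Bog} (2). The functor $\pi$ is fully faithful on the modules $A(j)$, and likewise on the modules $B(j)$. So $F$ gives an equivalence between the full subcategories $\{B(j)\}_{j\in\ZZ}$ and $\{A(j)\}_{j\in\ZZ}$. Now $\GrMod A$ is the category of contravariant linear functors from $\{A(j)\}_{j\in\ZZ}$ to vector spaces, and similarly for $B$. We therefore obtain an equivalence $\GrMod B\to\GrMod A$. It induces $F$, because every object $E$ is naturally isomorphic to $\pi\bigl(\bigoplus_{x\ge x_0}\Hom(\cO(-x),E)\bigr)$ for any $x_0$.

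(2) By (1), (a) implies (b). An equivalence of graded module categories preserves noetherian objects and objects of finite length, so (b) implies (a). Conditions (b) and (c) are equivalent by Theorem \ref{thm.Z}.
\end{proof}

\section{Equivalences of quantum projective spaces of higher dimension}

We isolate the content of Theorem \ref{thm.Bog} as a condition which makes sense in every dimension.

\begin{defin}
A quantum polynomial algebra $A$ \emph{satisfies} (B) if every nonzero graded right ideal $I$ has $\Delta(I)\ge0$, and if $\Delta(I)=0$ implies that there is a nonzero homomorphism $I\to A(c_1(I))$ of degree $0$.
\end{defin}

By Theorem \ref{thm.Bog}, Lemma \ref{lem.hull} and \eqref{eq.compare}, every quantum polynomial algebra of dimension $4$ satisfies (B).

Suppose that $A$ satisfies (B) and $\Delta(I)=0$. A nonzero map $I\to A(c_1(I))$ is injective, and its cokernel $Z$ has $\rk=c_1=\ch_2=0$. So $\GKdim Z\le n-2$, and the Cohen--Macaulay condition gives
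\begin{equation}\label{eq.ext1}
\Ext^1_A(I,A)\cong\Ext^2_A(Z,A)=0.
\end{equation}

\begin{lem}\label{lem.normal}
Let $A$ be a quantum polynomial algebra and $z\in A_1$ a normal element. If $\bar A=A/zA$ is a quantum polynomial algebra satisfying {\rm(B)}, then $A$ satisfies {\rm(B)}.
\end{lem}

\begin{proof}
Let $I$ be a nonzero graded right ideal. After dividing on the left by a power of $z$, we may assume that $I\not\subset zA$. Then $C=A/(I+zA)$ is a proper quotient of the domain $\bar A$, so $\deg P_C\le n-2$. The kernel $U$ of right multiplication by $z$ on $A/I$ satisfies
\[
P_U(x)=P_{A/I}(x)-P_{A/I}(x+1)+P_C(x+1),
\]
so $U$ is small. Let $J$ be the right ideal of all $a$ with $az^s\in I$ for some $s$. The module $J/I$ is killed by a power of $z$, so it is small as well. Thus $c_1(I)=c_1(J)$ and $\Delta(I)\ge\Delta(J)$, and a nonzero map from $J$ to a shift of $A$ is nonzero on $I$. It is therefore enough to treat the case $I=J$.

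In this case $\bar I=I/Iz$ is a right ideal of $\bar A$. A free resolution of $I$ reduces to a free resolution of $\bar I$. So $I$ and $\bar I$ have the same $c_1$ and $\Delta$, and $\Ext^i_A(I,\bar A)\cong\Ext^i_{\bar A}(\bar I,\bar A)$. In particular, $\Delta(I)\ge0$.

If $\Delta(I)=0$, then $\Ext^1_A(I,\bar A)=0$ by \eqref{eq.ext1}. Hence $z$ acts surjectively on $\Ext^1_A(I,A)$. This module is bounded below, so it is zero. It follows that $\Hom_A(I,A)\to\Hom_A(I,\bar A)$ is surjective, and the nonzero map $\bar I\to\bar A(c_1(I))$ lifts.
\end{proof}

Let $R$ be a finitely generated commutative domain over $k$. A \emph{flat family} over $R$ is a graded $R$-algebra $\cR=\bigoplus_{i\ge0}\cR_i$ with $\cR_0=R$ and all $\cR_i$ finitely generated projective. Its \emph{members} are its fibers at the maximal ideals of $R$. For an $R$-algebra $K$, we put $\cR_K=\cR\otimes_RK$.

\begin{lem}\label{lem.spec}
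Let $\cR$ be a flat family with a member $A'$ satisfying {\rm(B)}. Let $K$ be a field containing $R$, and let $I$ be a nonzero graded right ideal of $\cR_K$. Then $I$ has a Hilbert polynomial, which defines $\ch(I)$, and $\Delta(I)\ge0$. If $\Delta(I)=0$, there is a nonzero homomorphism $I\to\cR_K(c_1(I))$ of degree $0$.
\end{lem}

\begin{proof}
The homomorphism $R\to k$ which defines $A'$ extends to a valuation ring $V$ of $K$ with residue field $k$ \cite[Theorem 5.21]{AM}. Put $I_V=I\cap\cR_V$. Each graded piece of $\cR_V/I_V$ is finitely generated and torsion-free over $V$, hence free. So $I'=I_V\otimes_Vk$ is a right ideal of $A'$ with the same Hilbert function as $I$. This gives $\Delta(I)\ge0$.

Assume that $\Delta(I)=0$. By Nakayama's lemma applied in each degree, a finite free resolution of $I'$ lifts to a finite free resolution $G_\bullet$ of $I_V$ over $\cR_V$. The homomorphisms of degree $0$ from $G_\bullet$ to $\cR_V(c_1(I))$ form a complex
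\[
C^0\xrightarrow{d^0}C^1\xrightarrow{d^1}C^2\to\cdots
\]
of finitely generated free $V$-modules. By (B) and \eqref{eq.ext1}, we have $H^0(C\otimes k)\ne0$ and $H^1(C\otimes k)=0$. The rank of a matrix can only drop on reduction, so
\[
\operatorname{rank}d^0_K\le\operatorname{rank}C^1-\operatorname{rank}d^1_K\le\operatorname{rank}C^1-\operatorname{rank}d^1_k=\operatorname{rank}d^0_k<\operatorname{rank}C^0.
\]
Hence $H^0(C\otimes K)\ne0$, which is the assertion.
\end{proof}

\begin{lem}\label{lem.Ore}
Let $A=\bar A[z;\tau,\delta]$ be a quantum polynomial algebra which is a graded Ore extension with $\deg z=1$. If $\bar A$ is a quantum polynomial algebra satisfying {\rm(B)}, then $A$ satisfies {\rm(B)}.
\end{lem}

\begin{proof}
Consider the flat family $\cR=\bar A[s][z;\tau,s\delta]$ over $k[s]$. Its member $\bar A[z;\tau]$ at $s=0$ is a quantum polynomial algebra by \cite[Theorem 5.10]{Le}, and it satisfies (B) by Lemma \ref{lem.normal}. For $K=k(s)$, rescaling $z$ gives $\cR_K\cong A\otimes_kK$. Apply Lemma \ref{lem.spec} to the ideals $I\otimes_kK$, and use that $\Hom_A(I,A)$ commutes with field extension.
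\end{proof}

In the next theorem, $A$ itself is not assumed to satisfy (B).

\begin{thm}\label{thm.higher}
Let $A$ be a quantum polynomial algebra of dimension at least $4$. Suppose that $A$ is a member of a flat family in which some member $A'$ satisfies {\rm(B)}. Then both statements of Theorem \ref{thm.main} hold for $A$.

In particular, they hold if $A'$ is obtained from a $4$-dimensional quantum polynomial algebra by finitely many normal or Ore extensions as in Lemmas \ref{lem.normal} and \ref{lem.Ore}.
\end{thm}

\begin{proof}
Let $F$ and $L_j$ be as in Lemma \ref{lem.F}. It is enough to show that $L_j\cong\cO(c_1(L_j))$, since the rest of the proof of Theorem \ref{thm.main} does not depend on the dimension. Any two points of an irreducible affine variety lie in the image of a smooth irreducible affine curve. So we may assume that the family $\cR$ is defined over such a curve $\operatorname{Spec}R$.

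By Lemmas \ref{lem.hull} and \ref{lem.F}, a suitable shift $N$ of $L_j$ is a subobject of $\cO$ with $\Ext^1(N,\cO)=0=\Ext^2(N,N)$. Hence $\Ext^1(N,\cO/N)=0$. For $s\gg0$, we can write $N=\pi I$ with a right ideal $I\subset A_{\ge s}$ such that
\[
Q:=(A/I)_{\ge s}=\bigoplus_{x\ge s}H^0((\cO/N)(x)).
\]
An extension $0\to Q\to Y\to I\to0$ in $\GrMod A$ splits in $\qgr A$. A retraction $\pi Y\to\pi Q$ induces a retraction $Y\to Q$ on sections of degree at least $s$. So $\Ext^1_A(I,Q)_0=0$. Since $I$ has a free resolution generated in degrees at least $s$, this says that
\begin{equation}\label{eq.obs}
\Ext^1_A(I,A/I)_0=0.
\end{equation}

Identify the completion of $R$ at the point defining $A$ with $k[[t]]$. Put $\Lambda=\cR_{k[[t]]}$ and $\Lambda^{(r)}=\Lambda/t^r\Lambda$. Suppose that $I$ has been lifted to a graded right ideal $I^{(r)}\subset\Lambda^{(r)}$ whose quotient is flat over $k[t]/(t^r)$. Let $J$ be its preimage in $\Lambda^{(r+1)}$. Flatness gives $tJ\cap t^r\Lambda^{(r+1)}=t^rI$, so there is an exact sequence of graded $A$-modules
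\[
0\to A/I\to J/tJ\to I\to0.
\]
It splits by \eqref{eq.obs}. Let $I^{(r+1)}\subset J$ be the preimage of the image of a splitting. This right ideal maps onto $I^{(r)}$ with kernel $t^rI$, so its quotient is flat over $k[t]/(t^{r+1})$. Passing to the limit in each degree, we obtain a right ideal $\widehat I\subset\Lambda$ with $\widehat I/t\widehat I=I$, such that the graded pieces of $\Lambda/\widehat I$ are free. It is finitely generated by Nakayama's lemma.

Put $K=k((t))$. The ideal $\widehat I\otimes K$ of $\cR_K$ has the same Hilbert function as $I$, and $\Delta(I)=0$. Lemma \ref{lem.spec} gives a nonzero map $\widehat I\otimes K\to\cR_K(c_1(N))$. After multiplication by a power of $t$, it sends $\widehat I$ into $\Lambda(c_1(N))$ and is nonzero modulo $t$. We obtain a nonzero map $N\to\cO(c_1(N))$. It is injective with small cokernel, so it splits because $N$ is closed. Since $\cO$ is torsion-free, it is an isomorphism.
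\end{proof}

Theorem \ref{thm.higher} applies in every dimension $d\ge4$ to the algebras in Table 1.

\begin{center}
{\small\renewcommand\arraystretch{1.2}
\begin{tabular}{|p{5.6cm}|p{6.2cm}|}
\multicolumn{2}{c}{Table 1}\\[3pt]\hline
$A$ & Reason\\\hline\hline
Polynomial and skew polynomial algebras & Iterated normal extensions\\\hline
Homogenized enveloping algebras & Central extensions of polynomial algebras\\\hline
Quantum matrix algebras & Iterated Ore extensions (see \cite{LS})\\\hline
Sklyanin algebras $Q_{d,1}(E,\tau)$ over $\mathbb C$ & Quantum polynomial algebras for all $\tau$ \cite{TV}; the family over $E$ contains the polynomial algebra at $\tau=0$ \cite{CKS}\\\hline
Regular graded Clifford algebras & Parametrized by the irreducible variety of base point free systems of $d$ quadrics in $d$ variables (see \cite{CV}); one member has the relations $x_ix_j=-x_jx_i$ for $i\ne j$\\\hline
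\end{tabular}}
\end{center}

Known classifications of twisted algebras now become classifications of spaces.

\begin{cor}
Let $A$ be a quantum polynomial algebra as in Theorem \ref{thm.main} or Theorem \ref{thm.higher}, and let $B$ be a quantum polynomial algebra.
\begin{enumerate}
\item If $A=\mathcal A(E,\sigma)$ is geometric, then $\qgr B\cong\qgr A$ if and only if $B\cong\mathcal A(E,\tau|_E\sigma)$ for some $\tau\in M(E,\sigma)$.
\item If $A$ and $B$ are the skew polynomial algebras in $d$ variables with relations $x_jx_i=q_{ij}x_ix_j$ and $x_jx_i=q'_{ij}x_ix_j$, then $\qgr B\cong\qgr A$ if and only if there are a permutation $w$ and scalars $m_i\in k^\times$ with $q'_{w(i)w(j)}=m_im_j^{-1}q_{ij}$ for all $i,j$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $\qgr B\cong\qgr A$ is equivalent to $\GrMod B\cong\GrMod A$. The latter condition is described by Theorems \ref{thm.Z} and \ref{thm.Ma} in case (1), and by \cite[Theorem 2.5]{V} in case (2).
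\end{proof}

\begin{rem}
We do not know whether every quantum polynomial algebra satisfies (B). Lemma \ref{lem.key} holds in all dimensions, but it controls only $\Ext^1(\Pi_a(j),N)$ and $\Ext^n(\Pi_a(j),N)$. For $n=3$ these are the only odd terms of $\chi(\Pi_a(j),N)$, which is why Theorem \ref{thm.Bog} is limited to that case.
\end{rem}

Mizuno \cite{Mi} states that, for noetherian Artin--Schelter regular algebras, $D^b(\qgr A)\cong D^b(\qgr B)$ implies $\qgr A\cong\qgr B$. We have not used this result. Combined with it, our theorems also classify the derived categories. However, Theorem \ref{thm.main} (1) has no analogue for an individual derived equivalence, as our last example shows.

\begin{exa}
Let $A$ be the homogenized enveloping algebra of $\mathfrak g=\mathfrak{sl}_2$, with central element $z$, and let $P=\pi(A/\mathfrak gA)=\pi(k[z])$. The object $P$ is simple and $P(1)\cong P$. So $H^0(P(x))=k$ and $H^i(P(x))=0$ for $i>0$ and all $x$. The Chevalley--Eilenberg resolution then gives
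\[
\Ext^i(P,P)\cong H^i(\mathfrak g,k)=\begin{cases}k&\text{if }i=0,3,\\0&\text{otherwise.}\end{cases}
\]
By Serre duality $\Hom(P,\omega P)\ne0$, so $\omega P\cong P$. Thus $P$ is spherical in the sense of Seidel and Thomas \cite{ST}. The inverse spherical twist is an autoequivalence of $D^b(\qgr A)$ which sends $\cO$ to $N=\operatorname{Ker}(\cO\to P)$. The object $N$ is torsion-free of rank one with $\Delta(N)=0$, but it is not isomorphic to any $\cO(j)$. In particular, closedness cannot be omitted from Theorem \ref{thm.Bog} (2).
\end{exa}

\end{document}
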